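\documentclass[a4paper,11pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\begin{document}

\begin{center}
{\Large\bf Torsion of elliptic curves over quadratic cyclotomic fields:
a descent by hand}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Najman completed the classification of torsion of elliptic curves over
$\Q(i)$ and $\Q(\sqrt{-3})$ by excluding $\Z_{13}$ and $\Z_{18}$ with the help
of a computer. We exclude both groups over both fields by one argument,
carried out by hand. It assumes nothing about the rank or the torsion of the
Jacobians of $X_1(13)$ and $X_1(18)$.
\end{abstract}

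\section{Introduction}

The torsion subgroup of an elliptic curve $E$ over a number field $K$ is finite.
Mazur \cite{maz} showed that over $\Q$ it is $\Z_m$ with $m\le 10$ or $m=12$, or
$\Z_2\oplus\Z_{2m}$ with $m\le 4$. We call these \emph{Mazur's groups}. Kamienny
\cite{kam} and Kenku and Momose \cite{km} found the $26$ groups that are
possible over quadratic fields. For the two cyclotomic quadratic fields, Najman
first shortened their list as follows.

\begin{theorem}[{\cite[Theorems 1(ii) and 2(ii)]{fn1}}]\label{old}
Apart from Mazur's groups, the torsion subgroup of an elliptic curve can only be
$\Z_4\oplus\Z_4$ or $\Z_{13}$ over $\Q(i)$, and can only be $\Z_3\oplus\Z_3$,
$\Z_3\oplus\Z_6$, $\Z_{13}$ or $\Z_{18}$ over $\Q(\sqrt{-3})$.
\end{theorem}

That paper left $\Z_{13}$ and $\Z_{18}$ open. Its sequel \cite{fn2} removed
them, and we give a new proof of the resulting classification.

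\begin{theorem}[Najman \cite{fn2}]\label{main}
Let $E$ be an elliptic curve over $K$.
\begin{itemize}
\item[(i)] If $K=\Q(i)$, then $E(K)_{tors}$ is one of Mazur's groups or
$\Z_4\oplus\Z_4$.
\item[(ii)] If $K=\Q(\sqrt{-3})$, then $E(K)_{tors}$ is one of Mazur's groups,
$\Z_3\oplus\Z_3$ or $\Z_3\oplus\Z_6$.
\end{itemize}
\end{theorem}

The proof in \cite{fn2} computes the ranks of five Jacobians in MAGMA, counts
points on Jacobians over finite fields, and searches through the Mordell--Weil
groups. The shortest later proof we know is that of Bosman, Bruin, Dujella and
Najman \cite[Section 4]{bbdn}, who show that points of order $13$ or $18$ occur
over no imaginary quadratic field; see also Doyle, Faber and Krumm
\cite[Section 2.3]{dfk}. That argument starts from the fact that the Jacobians
of $X_1(13)$ and $X_1(18)$ have exactly $19$ and $21$ rational points, and this
is where its difficulty lies. Finiteness comes from the $19$-descent of Mazur
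and Tate \cite{mt} in the first case and from a separate theorem of Kubert
\cite{kub} in the second. The orders come from Ogg \cite{ogg}.

We use none of these results. Like \cite{fn2}, we start from Theorem \ref{old}
and the equations of the two curves. Both equations have the form
$y^2=A^2+4dB^2$, with the same $A$ and $B$. Because of this shape, a congruence
modulo $2$ and one explicit unit suffice for a $2$-descent on both curves at
once (Section 2). Reduction at $2$ then gives the points over both fields
(Section 3). We never need the order of a Jacobian over any field, nor any
quadratic twist.

The descent uses the $x-T$ map of Cassels \cite{cas}. The parity argument in
Lemma \ref{square} and the description of the kernel behind Lemma \ref{jac} are
standard for this map (see \cite[Sections 11 and 12]{ps}), and we include direct
proofs. Comparing a point and its conjugate with cusps modulo a small prime is
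the method of \cite{kam,km}. The simplification lies in Lemma \ref{field} and in
the way these tools are combined.

\section{The Jacobians have finitely many rational points}

Put
$$A=x^3-x^2-2x+1,\qquad B=x^2-x.$$
For $d=1,2$, let $C_d$ be the smooth projective curve of genus $2$ given by
$$y^2=f_d(x)=A^2+4dB^2,$$
and let $J_d$ be its Jacobian. Expanding gives
\begin{align*}
f_1(x)&=x^6-2x^5+x^4-2x^3+6x^2-4x+1,\\
f_2(-x)&=x^6+2x^5+5x^4+10x^3+10x^2+4x+1,
\end{align*}
which are the usual sextics for $X_1(13)$ and $X_1(18)$. We need the following
fact \cite[2.5.2 and 2.5.6]{ra}.
\begin{itemize}
\item[$(*)$] An elliptic curve over a quadratic field $K$ with torsion $\Z_{13}$
gives an affine point of $C_1(K)$ with $x(x-1)\ne0$. One with torsion $\Z_{18}$
gives an affine point of $C_2(K)$ with $x(x-1)(x^2-x+1)\neq0$.
\end{itemize}
Fix $d$ and drop it from the notation. Let $\infty_\pm$ be the two rational
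points of $C$ at which $y/x^3=\pm1$.

Let $\omega=\sqrt{-d}$ and $k=\Q(\omega)$. The ring of integers $\Z[\omega]$ is
a principal ideal domain, and $(2)=(\lambda)^2$, where $\lambda=1+i$ for $d=1$
and $\lambda=\omega$ for $d=2$. Over $k$ we have $f=g\bar g$, with
$$g=A+2\omega B=x^3-tx^2+(t-3)x+1,\qquad t=1-2\omega.$$
This is one of the simplest cubics of Shanks \cite{sh}. Its discriminant is
$\delta^2$, where $\delta=t^2-3t+9=7-4d+2\omega$. Thus $\delta=3+2i$ for $d=1$
and $\delta=(1+\sqrt{-2})^2$ for $d=2$. Let $\varpi$ be the only prime of $k$
dividing $\delta$. Its norm is $13$ or $3$.

Let $\theta$ be a root of $g$, let $L=k(\theta)$, and let $\OO$ be the ring of
integers of $L$. Since $g\equiv x^3+x^2+1\pmod 2$ is irreducible over $\F_2$,
the extension $L/k$ is cyclic of degree $3$ and $\lambda$ is inert in it. Since
$\omega=-A(\theta)/2B(\theta)$, we have $L=\Q(\theta)$, so $f$ is irreducible
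over $\Q$. We record the values
\begin{equation}\label{values}
g(0)=1,\quad g(1)=-1,\quad g(2)=1+4\omega,\quad
g(-\omega)=\begin{cases}i&(d=1),\\-1&(d=2).\end{cases}
\end{equation}
In particular $\theta$, $\theta-1$ and $\theta+\omega$ are units.

The ring $\OO/2\OO$ contains the field $M=\F_2[\theta]\simeq\F_8$, which maps
isomorphically onto $\OO/\lambda\OO$. Hence
$$\OO/2\OO=M\oplus M\lambda,\qquad \lambda^2=0,$$
and $M$ is exactly the set of squares in $\OO/2\OO$.

\begin{lemma}\label{field}
\begin{itemize}
\item[(i)] There is a prime $\mathfrak p$ of $L$, of norm $13$ or $3$, such that
$f'(\theta)$ is divisible by no primes other than $\mathfrak p$ and $\lambda\OO$.
\item[(ii)] The class number of $L$ is odd.
\item[(iii)] A unit of $\OO$ that is a square modulo $2$ is, up to sign, a
square in $\OO$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The cyclic extension $L/k$ is unramified outside $\varpi$. As $k$ has class
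number $1$, it ramifies at $\varpi$, so $\varpi\OO=\mathfrak p^3$. Now
$$f'(\theta)=g'(\theta)\bar g(\theta)=-4\omega\,\theta(\theta-1)\,g'(\theta),$$
and $g'(\theta)$ has norm $-\delta^2$ in $k$.

(ii) The discriminant of $L$ has absolute value at most $4^3\cdot13^2$ for $d=1$
and at most $8^3\cdot9^2$ for $d=2$. Both numbers are less than $204^2$. The
Minkowski bound is therefore less than
$$\frac{6!}{6^6}\Big(\frac4\pi\Big)^3\cdot204<0.032\cdot 204<7.$$
If a prime of $k$ splits in $L$, then $g$ has three distinct roots in its
residue field, and by (\ref{values}) these are not $0$ or $1$. So the residue
field has at least $5$ elements. If it had exactly $5$, then $2$ would be a
root, whereas $g(2)$ has norm $17$ or $33$. Hence no prime of norm less than $7$
splits. Inert primes are principal, so the class group is generated by
$\mathfrak p$, whose cube is principal.

(iii) Consider the homomorphism
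$$\ell:(\OO/2\OO)^*\to(M,+),\qquad \ell(a+b\lambda)=b/a.$$
It kills squares and commutes with $\mathrm{Gal}(L/k)$, which acts on $M$ through
the powers of Frobenius. Modulo $2$, the unit $\theta+\omega$ is
$\theta+1+\lambda$ for $d=1$ and $\theta+\lambda$ for $d=2$. Its image $\tau$ is
thus $1/(\theta+1)$ or $1/\theta$. In both cases $\tau\notin\F_2$, so
$1,\tau,\tau^2$ is a basis of $M$ over $\F_2$. By Galois conjugation,
$\ell(\OO^*)$ contains $\tau^2$ as well as $\tau$.

By Dirichlet's unit theorem, $\OO^*/\OO^{*2}$ has order $8$. If $d=1$, then also
$\ell(i)=1$, so $\ell$ is injective on $\OO^*/\OO^{*2}$. If $d=2$, its kernel
there has order at most $2$. This kernel is generated by $-1$, which is not a
square in $k$ and hence not in the cubic extension $L$.
\end{proof}

\begin{lemma}\label{square}
Let $(x_1,y_1)$ be an affine point of $C$ with $y_1\in\Q(x_1)$ and
$n=[\Q(x_1):\Q]\le2$. Let $q\in\Z[x]$ be the primitive minimal polynomial of
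$x_1$. Then $q(\theta)=\pm\xi^2$ for some $\xi\in L^*$.
\end{lemma}

\begin{proof}
As $q$ is primitive of degree at most $2$, the image of $q(\theta)$ in
$\OO/2\OO$ is a non-zero element of $M$. So $q(\theta)$ is prime to $2$ and is a
square modulo $2$. We claim that it generates the square of an ideal. Let
$(x_j,y_j)$, $1\le j\le n$, be the conjugates of the point, and write
$q=a\prod(x-x_j)$.

Take a prime $\mathfrak q\ne\mathfrak p$ of $L$ above an odd prime $p$, and use
it to embed $L$ in $\overline{\Q}_p$. Let $w$ be the valuation of
$\overline{\Q}_p$ with $w(p)=1$. By Lemma \ref{field}(i), $\theta$ reduces to a
simple root of $f$. So $\theta$ lies in the maximal unramified extension
$\Q_p^{nr}$, and $w$ restricts to the normalized valuation at $\mathfrak q$.
Let $I=\{j: w(x_j-\theta)>0\}$. Then
$$w(q(\theta))=\sum_{j\in I}w(x_j-\theta)=\sum_{j\in I}w(f(x_j))
=2\,w\Big(\prod_{j\in I}y_j\Big).$$
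The first equality holds because $q$ is primitive, so that
$w(a)=-\sum_j\min(0,w(x_j))$. The second holds because the root is simple.
Inertia permutes the points indexed by $I$, so the last product lies in
$\Q_p^{nr}$. Thus $w(q(\theta))$ is an even integer.

The valuation at $\mathfrak p$ is then even as well, because $\mathfrak p$ has
prime norm and
$$N_{L/\Q}(q(\theta))=a^6\prod_j f(x_j)=\Big(a^3\prod_j y_j\Big)^2$$
is the square of a rational number. This proves the claim.

By Lemma \ref{field}(ii), $q(\theta)=u\beta^2$ with $u\in\OO^*$ and
$\beta\in\OO$ prime to $2$. Then $u$ is a square modulo $2$, and Lemma
\ref{field}(iii) applies.
\end{proof}

\begin{lemma}\label{jac}
The group $J(\Q)$ is finite of odd order.
\end{lemma}

\begin{proof}
Let $\Pic(C)$ be the group of $\Q$-rational divisors modulo linear equivalence.
Since $C$ has a rational point, $J(\Q)$ is its subgroup of degree $0$. We first
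show that
$$\Gamma=\Pic(C)\big/\big(2\Pic(C)+\Z\infty_++\Z\infty_-\big)$$
is trivial. The fibres of $x:C\to\mathbb P^1$ over closed points vanish in
$\Gamma$. By Riemann--Roch, every class of degree $2$ is effective. So it is
enough to show that $Z=0$ in $\Gamma$ for each affine closed point $Z$ of degree
$n\le2$ that is not a fibre. Lemma \ref{square} applies to such a point and
gives $q(\theta)=\varepsilon\xi^2$, with $\varepsilon=\pm1$ and $\deg q=n$.

The functions $F=F_0(x)+F_1(x)y$ in the Riemann--Roch space of
$5\infty_++n\infty_--Z$ form a $\Q$-vector space of dimension $4$. The
polynomials $h\in\Q[x]$ of degree at most $2$ form one of dimension $3$. Since
$4+3>[L:\Q]$, there is a pair $(F,h)\neq(0,0)$ with
$$F_0(\theta)=\xi\,h(\theta),$$
and necessarily $F\ne0$. The norm $F_0^2-F_1^2f$ of $F$ has degree at most $5+n$
and is divisible by $q$. Write it as $qr$, with $\deg r\le5$. Evaluating at
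$\theta$ gives $r(\theta)=\varepsilon h(\theta)^2$. As $\theta$ has degree $6$,
it follows that $r=\varepsilon h^2$, that is,
\begin{equation}\label{norm}
F_0^2-F_1^2f=\varepsilon qh^2.
\end{equation}

Write the affine part of the divisor of $F$ as $Z+R$. We check that $R=0$ in
$\Gamma$, working over one closed point of the $x$-line at a time. If two closed
points lie above it, their sum is a fibre, so they are equal in $\Gamma$. By
(\ref{norm}), their multiplicities in $R$ have even sum, so together they
contribute $0$. If only one closed point lies above it, that point is a fibre or
the divisor of zeros of $y$, and it vanishes in $\Gamma$. Hence $R=0$ and $Z=0$
in $\Gamma$, and so $\Gamma=0$.

Next, $(y-A)(y+A)=4dB^2$ shows that
$$\mathrm{div}(y-A)=2\,(0,1)+2\,(1,-1)-\infty_+-3\infty_-.$$
So $\infty_+\equiv\infty_-$ modulo $2\Pic(C)$, and $\Pic(C)/2\Pic(C)$ is
generated by $\infty_+$. Every class of even degree is therefore a double. In
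particular $J(\Q)=2J(\Q)$, and the lemma follows from the Mordell--Weil theorem.
\end{proof}

\section{Torsion over $\Q(i)$ and $\Q(\sqrt{-3})$ cannot be $\Z_{13}$ or
$\Z_{18}$}

Consider the following sets of points on $C_1$ and $C_2$:
\begin{align*}
S_1&=\{\infty_\pm,\ (0,\pm1),\ (1,\pm1)\},\\
S_2&=\{\infty_\pm,\ (0,\pm1),\ (1,\pm1)\}\cup
\{(\zeta,\pm(1+\zeta)):\zeta^2-\zeta+1=0\}.
\end{align*}
The last four points lie on $C_2$ because
$f_2(\zeta)=(1-3\zeta)^2+8=(1+\zeta)^2$.

We use the N\'eron model $\mathcal J$ of $J$ over $\Z_2$, but only its general
properties \cite[Chapter 1]{blr}. It is a smooth separated group scheme of
finite type with generic fibre $J$, and every morphism to $J$ from the generic
fibre of a smooth $\Z_2$-scheme extends uniquely to a morphism to $\mathcal J$.
In particular $J(\Q_2)=\mathcal J(\Z_2)$. As for any smooth group scheme, the
kernel of $\mathcal J(\Z_2)\to\mathcal J(\F_2)$ is a pro-$2$ group. So by Lemma
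\ref{jac},
\begin{equation}\label{inj}
J(\Q)\to\mathcal J(\F_2)\quad\text{is injective.}
\end{equation}

\begin{lemma}\label{points}
If $K=\Q(i)$ or $K=\Q(\sqrt{-3})$, then $C_d(K)\subseteq S_d$ for $d=1,2$.
\end{lemma}

\begin{proof}
The field $K$ has a single prime $\mathfrak l$ above $2$, with residue field
$\F_2$ or $\F_4$ respectively. Putting $y=2z+A$ gives a proper model
$\mathcal C$ of $C$ over $\Z_2$, with equation
$$z^2+Az=dB^2.$$
Its chart at infinity, in the coordinates $u=1/x$ and $z'=z/x^3$, is
$$z'^2+(u^3-2u^2-u+1)z'=du^2(1-u)^2.$$
The coefficients of $z$ and $z'$ have no zeros in $\F_4$. So every point of
$\mathcal C(\F_4)$ lies in the smooth locus $\mathcal C^{sm}$.

Let $P\in C(K)$. We claim that $P$ has the same reduction modulo $\mathfrak l$
as some $c\in S_d\cap C(K)$. There are at most two points of $\mathcal C(\F_4)$
above each value of $x$. Two points of $S_d$ with the same $x$ have distinct
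reductions, because their coordinates $z$ (or $z'$) differ by $\pm1$ or by
$\pm(1+\zeta)$, which has norm $3$. So the six rational points of $S_d$ account
for everything above $0$, $1$ and $\infty$. This settles $K=\Q(i)$. For
$K=\Q(\sqrt{-3})$ we must also consider $x\in\F_4\setminus\F_2$. If $d=2$, the
other four points of $S_2$ account for everything above these two values. If
$d=1$, there is no $\F_4$-point above them. Indeed, there $A=x^2$ and $B=1$, so
$s=z/A$ would satisfy $s^2+s=x^{-4}\notin\F_2$, which is impossible for
$s\in\F_4$. This proves the claim.

Complex conjugation preserves $\mathfrak l$, so $\bar P$ and $\bar c$ also have
the same reduction. The map $C\to J$, $Q\mapsto[Q-\infty_+]$, extends to
$\mathcal C^{sm}\to\mathcal J$, and $P,\bar P,c,\bar c$ extend to points of
$\mathcal C^{sm}$ over the ring of integers of $K_{\mathfrak l}$. Hence the
class
$$[P+\bar P-c-\bar c]\in J(\Q)$$
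reduces to $0$. By (\ref{inj}), $P+\bar P$ is linearly equivalent to $c+\bar c$.

On a curve of genus $2$, the only effective divisors of degree $2$ that move are
the fibres of the hyperelliptic map $x$. The divisor $c+\bar c$ is not such a
fibre: either $c=\bar c$ and $x$ is unramified at $c$, or $x(c)\ne x(\bar c)$.
Thus $P+\bar P=c+\bar c$, and $P\in S_d$.
\end{proof}

No point of $S_1$ or $S_2$ satisfies the corresponding condition in $(*)$. So
Lemma \ref{points} excludes $\Z_{13}$ and $\Z_{18}$ over both fields, and
Theorem \ref{main} follows from Theorem \ref{old}.

\medskip\noindent\textbf{Remark.}
Lemma \ref{jac} reproves the finiteness theorems of Mazur and Tate for $X_1(13)$
and of Kubert for $X_1(18)$. We have not reproved Theorem \ref{old}. It rests on
\cite{kam,km} and on computations with elliptic curves, and it plays the same
role here as in \cite{fn2}. Lemmas \ref{field}--\ref{points} do not depend on
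it.

\begin{thebibliography}{99}
\bibitem{blr} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models},
Springer, 1990.
\bibitem{bbdn} J. Bosman, P. Bruin, A. Dujella and F. Najman, \emph{Ranks of
elliptic curves with prescribed torsion over number fields}, Int. Math. Res.
Not. (2014), 2885--2923; arXiv:1201.0252.
\bibitem{cas} J. W. S. Cassels, \emph{The Mordell--Weil group of curves of genus
2}, in: Arithmetic and Geometry I, Progr. Math. \textbf{35}, Birkh\"auser, 1983,
27--60.
\bibitem{dfk} J. R. Doyle, X. Faber and D. Krumm, \emph{Preperiodic points for
quadratic polynomials over quadratic fields}, New York J. Math. \textbf{20}
(2014), 507--605; arXiv:1309.6401.
\bibitem{kam} S. Kamienny, \emph{Torsion points on elliptic curves and
$q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.
\bibitem{km} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves
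defined over quadratic fields}, Nagoya Math. J. \textbf{109} (1988), 125--149.
\bibitem{kub} D. S. Kubert, \emph{Universal bounds on the torsion of elliptic
curves}, Proc. London Math. Soc. (3) \textbf{33} (1976), 193--237.
\bibitem{maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ.
Math. IH\'ES \textbf{47} (1977), 33--186.
\bibitem{mt} B. Mazur and J. Tate, \emph{Points of order 13 on elliptic curves},
Invent. Math. \textbf{22} (1973), 41--49.
\bibitem{fn1} F. Najman, \emph{Torsion of elliptic curves over quadratic
cyclotomic fields}, Math. J. Okayama Univ. \textbf{53} (2011), 75--82;
arXiv:1005.0558.
\bibitem{fn2} F. Najman, \emph{Complete classification of torsion of elliptic
curves over quadratic cyclotomic fields}, J. Number Theory \textbf{130} (2010),
1964--1968; arXiv:1005.0560.
\bibitem{ogg} A. P. Ogg, \emph{Rational points on certain elliptic modular
curves}, Proc. Sympos. Pure Math. \textbf{24} (1973), 221--231.
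\bibitem{ps} B. Poonen and E. F. Schaefer, \emph{Explicit descent for Jacobians
of cyclic covers of the projective line}, J. Reine Angew. Math. \textbf{488}
(1997), 141--188.
\bibitem{ra} F. P. Rabarison, \emph{Torsion et rang des courbes elliptiques
d\'efinies sur les corps de nombres alg\'ebriques}, thesis, Universit\'e de
Caen, 2008.
\bibitem{sh} D. Shanks, \emph{The simplest cubic fields}, Math. Comp.
\textbf{28} (1974), 1137--1152.
\end{thebibliography}
\end{document}
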